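\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\m}{\Lambda}
\newcommand{\D}{{\rm D}}
\newcommand{\s}{\hfill\blacksquare}
\newcommand{\add}{\operatorname{add}}
\newcommand{\mon}{\operatorname{mon}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cok}{\operatorname{Coker}}
\newcommand{\gl}{\operatorname{gl.dim}}
\newcommand{\lp}{{}^{\perp}}

\begin{document}
\title[Monic modules and split complexes]{Monic modules, perpendicular categories and split complexes}
\author{Claude}
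\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\m=A\otimes_kB$, where $B$ has finite global dimension. P.~Zhang proved that
$\mon(B,\lp T)=\mon(B,A)\cap\lp(T\otimes_kB)$ for every $A$-module $T$, and that the intersection with $\mon(B,A)$ can be omitted when $\D(A_A)$ has a finite $\add(T)$-resolution. We deduce both statements from one observation: if $X\in\lp(T\otimes_kB)$, then $\Hom_\m(-,T\otimes_kB)$ turns a projective resolution of $X$ into a complex which splits over $B$. The proof is short and self-contained, and it also works for some algebras $B$ of infinite global dimension. As applications, we determine exactly when the intersection can be omitted, and construct non-monic double semi-Gorenstein-projective modules for every non-semisimple $B$ of finite global dimension.
\end{abstract}

\maketitle

\section{\bf Introduction}

Semi-Gorenstein-projective modules over a tensor product $A\otimes_kB$ are related to those over $A$ by the main theorem of [Z2], which is formulated in terms of monic modules. The purpose of this note is to give a simpler proof of that theorem, in its general form. The proof is contained in Sections 2 and 3, and needs nothing beyond the definitions of $\Ext$, $\Tor$ and global dimension, and the long exact cohomology sequence. Section 4 contains applications.

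\subsection{} Throughout, $A$ and $B$ are non-zero finite-dimensional algebras over a field $k$, $\otimes=\otimes_k$, $\D=\Hom_k(-,k)$, and $\m=A\otimes B$. Modules are finitely generated, and are left modules unless stated otherwise. For a module $T$, we write $\add(T)$ for the class of summands of finite direct sums of copies of $T$, and $\lp T$ for the class of modules $Y$ with $\Ext^i(Y,T)=0$ for all $i\ge1$.

The modules in $\lp A$ are called {\it semi-Gorenstein-projective}. If $Y$ and $Y^*=\Hom_A(Y,A)$ both have this property, $Y$ is {\it double semi-Gorenstein-projective}. Submodules of projective modules are {\it torsionless}. The algebra $A$ is {\it left weakly Gorenstein} if all modules in $\lp A$ are Gorenstein-projective. The categories $\mon(B,A)$ and $\mon(B,\mathscr C)$ of monic $\m$-modules are recalled in Definition \ref{def}.

\subsection{} The theorem in question is the following.

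\begin{thm}\label{main} {\rm ([Z2, Theorems 1.1 and 3.1])} \ Suppose that $\gl B<\infty$, and let $T$ be an $A$-module.

\vskip5pt

$(1)$ \ One has \ $\mon(B,\lp T)=\mon(B,A)\cap\lp(T\otimes B)$.

\vskip5pt

$(2)$ \ If $\D(A_A)$ has a finite resolution $0\to T_m\to\cdots\to T_0\to\D(A_A)\to0$ by modules $T_j\in\add(T)$, then \ $\mon(B,\lp T)=\lp(T\otimes B)$.

\vskip5pt

\noindent For $T=A$ this gives $\mon(B,\lp A)=\mon(B,A)\cap\lp\m$, and $\mon(B,\lp A)=\lp\m$ whenever ${\rm inj.dim}\,A_A<\infty$.
\end{thm}

Results of this type go back to Zhang [Z1] for linearly oriented quivers of type $A_n$, to Song and Zhang [SZ] for acyclic quivers, and to Zhang and Xiong [ZX, Theorem 2.6] for acyclic quivers with monomial relations. The proof of (1) in [Z2] reduces both sides to conditions on simple $B$-modules, and matches these by adjunction.

The shortest earlier proof of (1) that we know is due to Gao, Zhang and Zhu [GZZ, Lemma 3.5]. It is written for $T=A$, but adapts to any $T$. It quotes from Hu, Luo, Xiong and Zhou [HLXZ, Lemma 3.5] the isomorphisms
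$$\Ext^i_A(V\otimes_BX,T)\cong\Ext^i_\m(X,T\otimes\D V)$$
for a monic module $X$ and a right $B$-module $V$, and then shifts dimension along a finite projective resolution of $\D V$. Since $X$ has to be monic from the outset, this does not give (2). In [Z2], part (2) rests on the equality $\mon(B,A)=\lp(\D(A_A)\otimes B)$ of [HLXZ, Lemma 3.2], which is proved by a second dimension shift and the duality between $\Ext$ and $\Tor$. A third shift then completes the argument.

\subsection{} Our proof resolves $X$ only, and does not assume that $X$ is monic. Let $P_\bullet$ be a projective resolution of $X$. If $X\in\lp(T\otimes B)$, then $\Hom_\m(P_\bullet,T\otimes B)$ is a complex of projective right $B$-modules which is exact in all positive degrees. Hence it splits, and stays exact in these degrees after any tensor product over $B$. Both (1) and (2) are read off from this.

Thus the comparison of $\Ext$ groups, the description of $\mon(B,A)$ as a perpendicular category, and the three dimension shifts are replaced by one isomorphism of complexes, one splitting, and one shift, the last being needed only for (2). For (1) taken alone the saving over [GZZ] is modest, since that proof is already brief. The main saving is that (2) needs no separate machinery. As no $B$-module is resolved, the argument also covers some algebras of infinite global dimension, to which the earlier proofs do not apply (Remark \ref{infinite}).

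The two ingredients are not new in themselves. The splitting of such complexes over a ring of finite global dimension is standard, and our isomorphism of complexes is a form of the adjunction in [HLXZ, Lemma 2.2(5)], also used in [Z2]. A related comparison of complexes, with $V$ resolved instead of $X$, appears in Shen [Sh, Lemma 3.2].

\subsection{} The same argument shows what is really needed in part (2).

\begin{thm}\label{sharp} Suppose that $\gl B<\infty$, and let $T$ be an $A$-module. Consider the condition

\vskip5pt

$(*)$ \ every $A$-map $\varphi:Y\to Q$ with $Y\in\lp T$, $Q$ projective, and $\Hom_A(\varphi,T)$ surjective, is a monomorphism.

\vskip5pt

\noindent Then $(*)$ implies $\mon(B,\lp T)=\lp(T\otimes B)$. The converse holds if $B$ is not semisimple.
\end{thm}

The case $T=A$ is due to Gao, Zhang and Zhu, and we recover their theorem. Earlier special cases are in [Z2, Theorem 1.3] and in Luo and Zhu [LZ].

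\begin{cor}\label{wg} {\rm ([GZZ, Theorem 1.2])} \ Suppose that $\gl B<\infty$. Then $\m$ is left weakly Gorenstein if and only if $A$ is. In this case $\lp\m=\mon(B,\lp A)$. If $B$ is not semisimple, this equality in turn forces $A$ to be left weakly Gorenstein.
\end{cor}

\subsection{} Ringel and Zhang [RZ] found double semi-Gorenstein-projective modules which are not torsionless. In [Z2, Theorem 1.7] such modules are used to obtain non-monic examples when $B$ is the algebra $T_2(k)$ of upper triangular $2\times2$ matrices. The construction extends as follows.

\begin{thm}\label{double} Suppose that $0<\gl B<\infty$. If $A$ has a double semi-Gorenstein-projective module which is not torsionless, then $\m$ has a double semi-Gorenstein-projective module which is neither monic nor torsionless.
\end{thm}

Theorem \ref{main} is proved in Section 3, and the other three results in Section 4.

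\section{\bf Preliminaries: Monic modules in terms of a projective resolution}

\subsection{Monic modules} For a $\m$-module $X$ and a right $B$-module $V$, we identify the $A$-module $(A\otimes V)\otimes_\m X$ with $V\otimes_BX$, via $(a\otimes v)\otimes x\mapsto v\otimes ax$.

\begin{defn}\label{def} ([HLXZ]) \ The category $\mon(B,A)$ of {\it monic} modules consists of the $\m$-modules $X$ such that $\Tor^\m_i(A\otimes V,X)=0$ for every $i\ge1$ and every right $B$-module $V$. For an additive full subcategory $\mathscr C$ of $A$-modules, $\mon(B,\mathscr C)$ consists of the monic modules $X$ with $V\otimes_BX\in\mathscr C$ for every $V$.
\end{defn}

\subsection{The complexes $C_V$} Given a $\m$-module $X$, fix a deleted projective resolution $P_\bullet=(\cdots\to P_1\to P_0)$, and put
$$C_V=V\otimes_BP_\bullet .$$
The terms of $C_V$ are projective $A$-modules, because $V\otimes_B\m\cong A\otimes V$. Its homology is $H_i(C_V)=\Tor_i^\m(A\otimes V,X)$. If this vanishes for $i\ge1$, then $C_V$ is a projective resolution of $V\otimes_BX$. So Definition \ref{def} says:

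\vskip5pt

(a) \ $X\in\mon(B,A)$ if and only if, for every $V$, the complex $C_V$ is exact in positive degrees.

\vskip5pt

(b) \ $X\in\mon(B,\lp T)$ if and only if, for every $V$, both $C_V$ and $\Hom_A(C_V,T)$ are exact in positive degrees.

\section{\bf The splitting argument: Proof of Theorem \ref{main}}

\subsection{Perpendicular modules} The following statement concerns all $\m$-modules, monic or not.

\begin{prop}\label{key} Suppose that $\gl B=d<\infty$. Then $X\in\lp(T\otimes B)$ if and only if, for every right $B$-module $V$, the complex $\Hom_A(C_V,T)$ is exact in positive degrees.
\end{prop}

\noindent{\bf Proof.} \ Put $K=\Hom_\m(P_\bullet,T\otimes B)$, so that $X\in\lp(T\otimes B)$ means that $K$ is exact in positive degrees. The terms of $K$ are projective right $B$-modules, because $\Hom_\m(\m,T\otimes B)=T\otimes B$ is free. There is an isomorphism of complexes
\begin{equation}\label{iso}
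K\otimes_B\D V\ \cong\ \Hom_A(C_V,T).
\end{equation}
Indeed, for a $\m$-module $P$ define $\Hom_\m(P,T\otimes B)\otimes_B\D V\to\Hom_A(V\otimes_BP,T)$ by
$$f\otimes\xi\ \longmapsto\ \Big(v\otimes p\mapsto\sum\nolimits_j\xi(vb_j)\,t_j\Big),\qquad\text{where } f(p)=\sum\nolimits_jt_j\otimes b_j.$$
This is natural in $P$. For $P=\m$ it is the usual isomorphism $T\otimes\D V\cong\Hom_k(V,T)$, so it is bijective for every projective $P$.

Taking $V=\D({}_BB)$ in \eqref{iso} proves the ``if'' part. Conversely, if $K$ is exact in positive degrees, its cocycles fit into exact sequences
$$0\longrightarrow Z^i\longrightarrow K^i\longrightarrow Z^{i+1}\longrightarrow0\qquad(i\ge0).$$
Each $Z^i$ is a $d$-th syzygy of $Z^{i+d}$, hence a projective right $B$-module. So these sequences split. They therefore stay exact under $-\otimes_B\D V$, and $K\otimes_B\D V$ is exact in positive degrees. $\s$

\subsection{Proof of Theorem \ref{main}} $(1)$ \ Combine (a), (b) and Proposition \ref{key}.

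\vskip5pt

$(2)$ \ By (1) and (a), it is enough to show that $C_V$ is exact in positive degrees for $X\in\lp(T\otimes B)$ and every $V$. Consider the class of $A$-modules $N$ for which $\Hom_A(C_V,N)$ is exact in positive degrees. It contains $\add(T)$, by Proposition \ref{key}. It is closed under cokernels of monomorphisms, by the long exact cohomology sequence, since the terms of $C_V$ are projective. Hence it contains $\D(A_A)$. As $\Hom_A(C_V,\D(A_A))\cong\D(C_V)$, we are done.

\vskip5pt

For $T=A$, the hypothesis in (2) says that $\D(A_A)$ has finite projective dimension, that is, ${\rm inj.dim}\,A_A<\infty$. $\s$

\begin{rem}\label{infinite} The proof uses only the following property of $B$: in any exact sequence $0\to Z^0\to K^0\to K^1\to\cdots$ of right $B$-modules with all $K^i$ projective, the cocycles $Z^i$ are projective.

This holds for $B=k[x,y]/(x,y)^2$, although every non-projective module over this algebra has infinite projective dimension. Indeed, a submodule of a free $B$-module either has a summand $B$, or lies in the radical and is semisimple. So $Z^i$ is the direct sum of a free module and $k^{s_i}$, for some $s_i\ge0$. The syzygy of $k$ is $k^2$, so Schanuel's lemma gives $s_i=2s_{i+1}$ for all $i$, whence $s_i=0$. Thus Theorem \ref{main} is true for this $B$ as well.

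Some hypothesis on $B$ is necessary: part (2) fails for $A=T=k$ and $B=k[x]/(x^2)$, since the simple module lies in $\lp B$ but is not monic.
\end{rem}

\section{\bf Applications: Proof of Theorem \ref{sharp}, Corollary \ref{wg} and Theorem \ref{double}}

In this section $\gl B=d<\infty$. Since $P_\bullet$ is also a projective resolution over $B$, we have $H_i(C_V)=\Tor^B_i(V,X)$. So $X$ is monic exactly when it is projective over $B$, as observed in [HLXZ, Lemma 3.2]. The functor $-\otimes B$ is exact, preserves projectives, and is left adjoint to restriction from $\m$ to $A$. This gives isomorphisms, natural in the $A$-module $Y$,
\begin{equation}\label{ind}
\Ext^i_\m(Y\otimes B,T\otimes B)\cong\Ext^i_A(Y,T)\otimes B\qquad(i\ge0).
\end{equation}

\subsection{A pushout construction} Suppose that $d\ge1$. A $(d-1)$-th syzygy $W$ of a $B$-module of projective dimension $d$ has projective dimension $1$. Fix a projective resolution $0\to L_1\stackrel{u}{\to}L_0\to W\to0$. For an $A$-map $\varphi:Y\to Q$ with $Q$ projective, define a $\m$-module $X(\varphi)$ by the exact sequence
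\begin{equation}\label{po}
0\longrightarrow Y\otimes L_1\xrightarrow{\binom{1\otimes u}{-\varphi\otimes1}}(Y\otimes L_0)\oplus(Q\otimes L_1)\longrightarrow X(\varphi)\longrightarrow0.
\end{equation}
For $B=T_2(k)$ and $W$ the non-projective simple module, $X(\varphi)$ is the module $\binom{Q}{Y}_\varphi$ used in [Z2].

\begin{lem}\label{push} ${\rm(i)}$ \ $X(\varphi)$ is monic if and only if $\varphi$ is a monomorphism.

\vskip5pt

${\rm(ii)}$ \ If $Y\in\lp T$ and $\Hom_A(\varphi,T)$ is surjective, then $X(\varphi)\in\lp(T\otimes B)$.
\end{lem}

\noindent{\bf Proof.} \ (i) \ Over $B$, the sequence \eqref{po} is a projective resolution of $X(\varphi)$. Hence $\Tor^B_i(V,X(\varphi))=0$ for $i\ge2$, and $\Tor_1^B(V,X(\varphi))$ is the following intersection inside $Y\otimes(V\otimes_BL_1)$:
$$\big(Y\otimes\Tor_1^B(V,W)\big)\cap\big(\Ker\varphi\otimes(V\otimes_BL_1)\big)=\Ker\varphi\otimes\Tor_1^B(V,W).$$
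As $W$ is not projective, $\Tor_1^B(V,W)\ne0$ for some $V$. This proves (i).

\vskip5pt

(ii) \ Since $L_0,L_1\in\add(B)$, it follows from \eqref{ind} that the first two terms of \eqref{po} lie in $\lp(T\otimes B)$, and that $\Hom_\m(\varphi\otimes1_{L_1},T\otimes B)$ is surjective. Now apply the long exact sequence of $\Ext_\m(-,T\otimes B)$ to \eqref{po}. $\s$

\subsection{Proof of Theorem \ref{sharp}} By Theorem \ref{main}(1), the equality $\mon(B,\lp T)=\lp(T\otimes B)$ means that every module in $\lp(T\otimes B)$ is monic. If this holds and $B$ is not semisimple, then Lemma \ref{push} gives $(*)$.

Assume $(*)$. Let $X\in\lp(T\otimes B)$, fix $V$, and write $C=C_V$. We have $H_i(C)=0$ for $i>d$. Suppose that $H_n(C)\ne0$ for some $n\ge1$, and take $n$ maximal. Put $Y=\cok(C_{n+1}\to C_n)$, and let $\varphi:Y\to C_{n-1}$ be induced by the differential, so that $\Ker\varphi=H_n(C)$. By the choice of $n$, the complex $\cdots\to C_{n+1}\to C_n$ is a projective resolution of $Y$.

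By Proposition \ref{key}, $\Hom_A(C,T)$ is exact in positive degrees. Exactness in degrees greater than $n$ says that $Y\in\lp T$, and exactness in degree $n$ says that $\Hom_A(\varphi,T)$ is surjective. So $(*)$ yields $H_n(C)=0$, a contradiction. Hence $X$ is monic. $\s$

\subsection{Proof of Corollary \ref{wg}} We use the criterion of Ringel and Zhang [RZ, Theorem 1.2]: an Artin algebra is left weakly Gorenstein if and only if all its semi-Gorenstein-projective left modules are torsionless.

For $T=A$, the maps in $(*)$ are the left $\add(A)$-approximations of the modules $Y\in\lp A$. Such a map is injective exactly when $Y$ is torsionless. So $(*)$ says that $A$ is left weakly Gorenstein, and the assertions about the equality $\lp\m=\mon(B,\lp A)$ follow from Theorem \ref{sharp}.

Let $A$ be left weakly Gorenstein, and let $X\in\lp\m=\mon(B,\lp A)$. Then $M=\D B\otimes_BX$ lies in $\lp A$, and so embeds in some $A^r$. Consider the $\m$-map
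$$X\longrightarrow\Hom_k(\D B,M)\cong M\otimes B,\qquad x\longmapsto(\xi\mapsto\xi\otimes x).$$
The same formula defines a natural map for all $B$-modules. It is injective for ${}_BB$, because $\D B$ is faithful, and hence for the projective $B$-module $X$. Thus $X$ embeds in $\m^r$, and $\m$ is left weakly Gorenstein.

Conversely, let $\m$ be left weakly Gorenstein, and let $Y\in\lp A$. By \eqref{ind}, $Y\otimes B\in\lp\m$, so $Y\otimes B$ embeds in a free $\m$-module. Restricting to $A$, we see that $Y$ is torsionless. $\s$

\subsection{Proof of Theorem \ref{double}} Let $Y$ be double semi-Gorenstein-projective and not torsionless, and let $\varphi:Y\to Q$ be a left $\add(A)$-approximation. Then $\varphi$ is not injective. By Lemma \ref{push}, $X(\varphi)$ lies in $\lp\m$ and is not monic. Taking $\m$-duals in \eqref{po} therefore gives an exact sequence
$$0\longrightarrow X(\varphi)^*\longrightarrow(Y\otimes L_0)^*\oplus(Q\otimes L_1)^*\longrightarrow(Y\otimes L_1)^*\longrightarrow0.$$
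The right $\m$-module $(Y\otimes B)^*\cong Y^*\otimes B$ is semi-Gorenstein-projective, by the right-hand version of \eqref{ind}. The module $(Q\otimes L_1)^*$ is projective. So the last two terms of the sequence are semi-Gorenstein-projective, and hence so is $X(\varphi)^*$.

Finally, $u$ splits over $k$, so $X(\varphi)\cong(Y\otimes W)\oplus(Q\otimes L_1)$ as $A$-modules. Thus $X(\varphi)$ is not torsionless over $A$. Since $\m$ is free over $A$, it is not torsionless over $\m$ either. $\s$

\end{document}
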